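# The finiteness criterion for Tanaka prolongations from a single eigenvector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marini, Medori and Nacinovich proved that the maximal $\mathfrak L$-prolongation of a fundamental graded Lie algebra is finite-dimensional exactly when an explicit matrix of linear forms has full rank away from the origin. The known proofs combine two theorems: Tanaka's reduction to the abelian case, and the rank-one criterion of Guillemin–Quillen–Sternberg and Spencer. We give a short proof by linear algebra that uses neither and yields both. An infinite-dimensional prolongation has, in its formal completion, a common eigenvector for its negative part. The degree-zero component of that eigenvector is the required derivation of rank one.

## 1. The theorem

Let $\mathbb K$ be a field of characteristic zero and $\mathbb F$ its algebraic closure. A subscript $\mathbb F$ denotes extension of scalars. Let
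$$\mathfrak m=\mathfrak g_{-\mu}\oplus\dots\oplus\mathfrak g_{-1}$$
be a finite-dimensional graded Lie algebra over $\mathbb K$, generated by $V=\mathfrak g_{-1}$. Put
$$n=\dim V,\qquad \mathfrak n=[\mathfrak m,\mathfrak m]=\bigoplus_{p\le-2}\mathfrak g_p,\qquad W=\{v\in V:[v,\mathfrak n]=0\}.$$
Fix any Lie subalgebra $\mathfrak L\subseteq\mathfrak{gl}(V)$.

### The prolongation

The *maximal effective $\mathfrak L$-prolongation* $\mathfrak g=\bigoplus_{p\ge-\mu}\mathfrak g_p$ of $\mathfrak m$ is given by Tanaka's recursive definition [T, §5]; see also [MMN, §1]. We need only the brackets $[u,X]$ with $u\in\mathfrak g$ and $X\in\mathfrak m$, which we write $u\cdot X$. For $u\in\mathfrak m$ this is the given bracket.

For $p\ge0$, the space $\mathfrak g_p$ consists of the linear maps
$$u:\mathfrak m\to\bigoplus_{i<p}\mathfrak g_i,\qquad X\mapsto u\cdot X,$$
that raise degrees by $p$ and satisfy
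$$u\cdot[X,Y]=(u\cdot X)\cdot Y-(u\cdot Y)\cdot X\qquad(X,Y\in\mathfrak m).\tag{1}$$
When $p=0$ we also require $u|_V\in\mathfrak L$.

The following facts are immediate from the definition.

* Identity (1) holds for every $u\in\mathfrak g$. For $u\in\mathfrak m$ it is the Jacobi identity.
* *Effectiveness:* if $u\in\mathfrak g_p$ with $p\ge0$ and $u\cdot\mathfrak m=0$, then $u=0$.
* Each $\mathfrak g_p$ with $p\ge0$ is the solution space of a finite linear system. So it is finite-dimensional, and its formation commutes with extension of scalars.

### The matrices

Identify $V$ with $\mathbb K^n$ by a basis whose first $m=\dim W$ vectors span $W$. Vectors are columns and covectors are rows. Choose:

* matrices $A_1,\dots,A_s$ spanning $\mathfrak L^\perp=\{A:\operatorname{tr}(AL)=0\text{ for all }L\in\mathfrak L\}$;
* linear forms $\lambda_1,\dots,\lambda_r$ spanning $\mathfrak g_{-2}^*$, which define skew-symmetric matrices $B_i$ by $v^{\mathsf T}B_iw=\lambda_i([v,w])$;
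* matrices $J_1,\dots,J_t$ spanning the space of all skew-symmetric $n\times n$ matrices.

For $z\in V_{\mathbb F}$, form three matrices with $n$ rows:
$$M_1(z)=(A_1z,\dots,A_sz),\qquad M_2(z)=(J_lB_iz)_{l,i},\qquad M_3(z)=(z_{m+1}I_n,\dots,z_nI_n).$$
A matrix with no columns has rank $0$. These are the matrices of [MMN, §§4–6], where the span of the $B_i$ is called $\mathcal K_{-2}^\perp$.

**Theorem.** *The following are equivalent.*

**(a)** *$\mathfrak g$ is infinite-dimensional.*

**(b)** *There are a nonzero $z\in V_{\mathbb F}$ and a nonzero linear form $\xi$ on $\mathfrak m_{\mathbb F}$, vanishing on $\mathfrak n_{\mathbb F}$, such that the map $X\mapsto\xi(X)z$ belongs to $(\mathfrak g_0)_{\mathbb F}$.*

**(c)** *$(M_1(z),M_2(z))$ has rank less than $n$ for some nonzero $z\in W_{\mathbb F}$.*

**(d)** *$(M_1(z),M_2(z),M_3(z))$ has rank less than $n$ for some nonzero $z\in V_{\mathbb F}$.*

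The equivalence of (a) and (c) is the main theorem of Marini, Medori and Nacinovich [MMN, Theorem 6.1], in its full generality. Condition (d) is the form described in their introduction.

## 2. Earlier proofs, and what is new

The difficult implication is (a)⇒(b). Let
$$\mathfrak a_0=\{u\in\mathfrak g_0:u\cdot\mathfrak n=0\},$$
regarded as a subalgebra of $\mathfrak{gl}(V)$. All earlier proofs known to me have two stages.

**I. Tanaka's reduction.** The algebra $\mathfrak g$ is finite-dimensional if and only if the classical prolongation of $\mathfrak a_0$ is [T, Theorem 11.1 and its corollaries].

The proof in [MMN, §2] uses graded duality, associated primes, a regular sequence made of commutators, and a trace argument. The simplest proof I know is that of Doubrov and Zelenko [DZ, §2.3], who follow a preprint of Naruki and also allow non-fundamental $\mathfrak m$. They treat one central element at a time. They show that the graded dual is finitely generated over the polynomial ring in that element, apply the structure theorem for modules over a principal ideal domain, and take a trace. The centralizer of $\mathfrak n$ must then be compared with the classical prolongation.

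**II. The rank-one criterion.** The classical prolongation of $\mathfrak a_0$ is finite-dimensional if and only if $(\mathfrak a_0)_{\mathbb F}$ contains no element of rank one [GQS, S].

The proof in [MMN, §3] passes to a module over a polynomial ring in $n$ variables and uses ideals of minors and the Nullstellensatz. Ottazzi and Warhurst [OW, §2] give a self-contained exposition of the criterion. It is quoted without proof in [DZ]. The combination of I and II also appears in [DR], [K] and [OW].

**What is new** is a proof of (a)⇒(b) in one stage. It is about as long as the Naruki–Doubrov–Zelenko argument for stage I alone, and it makes stage II unnecessary. It uses no dual modules, no commutative algebra or algebraic geometry, and no comparison with a second prolongation. Apart from dimension counts, it needs two facts about matrices: over $\mathbb F$ they have eigenvalues, and a commutator has trace zero.

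Some ingredients have precedents. A central element with finite-dimensional kernel is the starting point of [DZ]. A trace taken over a block of consecutive degrees appears in [MMN, Lemma 2.7], after [T, Lemma 11.4]. For abelian $\mathfrak m$, our argument is a dual version of the eigenvalue method for polynomial systems [CLO, Chapter 2].

The new step is to allow the central element to lie outside $\mathfrak n$ and to consider its *fixed vectors* in the formal completion. The earlier trace arguments end in a contradiction, which gives only the reduction. The fixed vectors give the rank-one element itself.

## 3. Proof of the theorem

The spaces $\mathfrak g_p$, $W$ and $\mathfrak L^\perp$ commute with extension of scalars, and the chosen spanning sets remain spanning sets. We may therefore assume $\mathbb K=\mathbb F$.

### (a) implies (b)

**Step 1. An operator with finite-dimensional kernel that commutes with $\mathfrak m$.**

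Let $Z_1,\dots,Z_N$ be a homogeneous basis of $\mathfrak m$, listed from degree $-\mu$ up to degree $-1$. Then $[\mathfrak m,Z_i]\subseteq\operatorname{span}(Z_1,\dots,Z_{i-1})$. Consider the graded subspaces
$$C_j=\{u\in\mathfrak g:\ u\cdot Z_1=\dots=u\cdot Z_j=0\},\qquad 0\le j\le N.$$
The space $C_0=\mathfrak g$ is infinite-dimensional, while $C_N\subseteq\mathfrak m$ by effectiveness. Hence there is a $j$ for which $E=C_{j-1}$ is infinite-dimensional and $C_j$ is finite-dimensional.

For $u\in E$, $X\in\mathfrak m$ and $i\le j$ we have $u\cdot[X,Z_i]=0$. So (1) gives
$$(u\cdot X)\cdot Z_i=(u\cdot Z_i)\cdot X.$$
Taking $i<j$ shows that $E$ is stable under $\mathfrak m$. Taking $i=j$ shows that the operator
$$T:E\to E,\qquad Tu=u\cdot Z_j,$$
commutes with the action of $\mathfrak m$. Its kernel is $C_j$, and it lowers degrees by $d=-\deg Z_j\ge1$.

**Step 2. Its formal fixed vectors.**

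Since $\ker T$ is finite-dimensional, $T:E_{p+d}\to E_p$ is injective for all large $p$. Along each residue class modulo $d$, the numbers $\dim E_p$ are therefore eventually non-increasing, hence eventually constant. So there is a $q\ge0$ such that
$$T:E_{p+d}\to E_p\quad\text{is bijective for all }p\ge q.\tag{2}$$

The action of $\mathfrak m$ extends termwise to the space $\widehat E=\prod_pE_p$ of formal series $u=\sum_pu_p$. Since $T$ commutes with this action, the subspace
$$S=\{u\in\widehat E:Tu=u\}=\{u\in\widehat E:Tu_{p+d}=u_p\text{ for all }p\}$$
is stable under $\mathfrak m$.

By (2), the components $u_q,\dots,u_{q+d-1}$ of an element of $S$ may be chosen freely and determine all the others. The lower ones are obtained by applying $T$, and the higher ones by inverting (2). Thus projection is an isomorphism
$$S\ \cong\ E_q\oplus\dots\oplus E_{q+d-1}.\tag{3}$$
In particular $S$ is finite-dimensional. It is also nonzero: otherwise (2) would give $E_p=0$ for all $p\ge q$, and $E$ would be finite-dimensional.

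**Step 3. A common eigenvector.**

By Lie's theorem, the nilpotent algebra $\mathfrak m$ has a common eigenvector in $S$. (The case needed is proved just below.) That is, there are a nonzero $u\in S$ and a linear form $\xi$ on $\mathfrak m$ with
$$u\cdot X=\xi(X)\,u\qquad(X\in\mathfrak m).$$
We have $\xi(\mathfrak n)=0$ by (1), and $\xi\ne0$ because $\xi(Z_j)=1$. Comparing homogeneous components gives
$$u_p\cdot X=\xi(X)\,u_{p-1}\qquad(X\in\mathfrak m).\tag{4}$$
Indeed, for $X\in V$ this is the component of degree $p-1$, and for homogeneous $X\in\mathfrak n$ both sides vanish.

If $u_{-1}$ were zero, then (4) and effectiveness would give in turn $u_0=0$, $u_1=0$, and so on. By (3) we would have $u=0$. Hence $z=u_{-1}$ is a nonzero vector of $V$. By (4), the element $u_0\in\mathfrak g_0$ is the map $X\mapsto\xi(X)z$. This proves (b). ∎

*The case of Lie's theorem used in Step 3.* Let $S'$ be a minimal nonzero $\mathfrak m$-stable subspace of $S$. Suppose that $\mathfrak g_p$ acts as zero on $S'$ for all $p<-k$, as is the case for $k=\mu$. By (1), each $X\in\mathfrak g_{-k}$ then commutes with $\mathfrak m$ on $S'$. Its eigenspaces are $\mathfrak m$-stable, so it acts as a scalar. If $k\ge2$, then $X$ acts as a sum of commutators and has trace zero. As the characteristic is zero, the scalar is zero. Descending to $k=1$, we find that all of $\mathfrak m$ acts on $S'$ by scalars. ∎

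### (b) implies (a)

Put $u_{-1}=z$ and use (4) as the definition of $u_0,u_1,\dots$. Then $u_0\in\mathfrak g_0$ by hypothesis. Let $p\ge1$ and suppose $u_{p-1}\in\mathfrak g_{p-1}$. The map $u_p$ raises degrees by $p$, and
$$(u_p\cdot X)\cdot Y-(u_p\cdot Y)\cdot X=\bigl(\xi(X)\xi(Y)-\xi(Y)\xi(X)\bigr)u_{p-2}=0=u_p\cdot[X,Y].$$
So $u_p\in\mathfrak g_p$. Since $\xi$ and $z$ are nonzero, every $u_p$ is nonzero, and $\mathfrak g$ is infinite-dimensional. ∎

### (b), (c) and (d) are equivalent

Fix a nonzero column $z\in V$ and a nonzero row $\xi\in V^*$, and extend $\xi$ by zero on $\mathfrak n$. By definition, the map $X\mapsto\xi(X)z$ belongs to $\mathfrak g_0$ if and only if the matrix $z\xi$ lies in $\mathfrak L$ and
$$\xi(X)[z,Y]=\xi(Y)[z,X]\qquad(X,Y\in\mathfrak m).\tag{5}$$
We translate these conditions one at a time.

* The trace form is nondegenerate and $\operatorname{tr}(A_iz\xi)=\xi A_iz$. So $z\xi\in\mathfrak L$ if and only if $\xi M_1(z)=0$.
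* For $X,Y\in\mathfrak n$, condition (5) always holds. For $X\in V$ and $Y\in\mathfrak n$, or the reverse, it says that $z\in W$, because $\xi\neq0$.
* For $X,Y\in V$, apply the forms $\lambda_i$ to (5) and let $X,Y$ run through the basis $e_1,\dots,e_n$ of $V$. The condition becomes $\xi_ay_b-\xi_by_a=0$ for all $a,b$ and each $y=B_iz$. Now
$$\xi_ay_b-\xi_by_a=\xi\,(e_ae_b^{\mathsf T}-e_be_a^{\mathsf T})\,y,$$
and the matrices in parentheses have the same span as the $J_l$. So the condition is $\xi M_2(z)=0$.

Thus (b) holds if and only if, for some nonzero $z\in W$, the $n$ rows of $(M_1(z),M_2(z))$ are linearly dependent. This is (c).

Finally, $M_3(z)$ is zero for $z\in W$ and has rank $n$ for $z\notin W$. So (c) and (d) are equivalent, and the theorem is proved. ∎

## 4. The classical criteria as consequences

Condition (b) says precisely that $(\mathfrak a_0)_{\mathbb F}$ contains an element of rank one. Both stages of the earlier proofs now follow.

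**The rank-one criterion.** If $\mathfrak m=V$ is abelian, then $\mathfrak a_0=\mathfrak L$ and $\mathfrak g$ is the classical prolongation of $\mathfrak L$. The equivalence of (a) and (b) is then statement II, for every linear Lie algebra.

**Tanaka's reduction.** Condition (b) is the same for the pairs $(\mathfrak m,\mathfrak L)$ and $(V,\mathfrak a_0)$, where $V$ is regarded as abelian. Hence condition (a) is the same for both pairs. This is statement I.

In the abelian case the eigenvector has a familiar meaning. There $\mathfrak g$ consists of polynomial vector fields on $V$, with $u\cdot X=\partial_Xu$, and the series found in Step 3 is the plane wave $u(x)=e^{\xi(x)}z$.
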